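# Linking early and late-time epochs in $f(Q)$ gravity beyond the coincident gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Big Bang Nucleosynthesis (BBN) is normally used in $f(Q)$ gravity to bound the parameters of a chosen model in the coincident gauge. We show that on the other two flat cosmological connections it controls the late Universe for whole classes of models. On the second connection, for every $f$ with $f_Q>0$ and $f\ge Qf_Q$, an expansion rate within 5% of the standard one during BBN implies that today
$$-5.6\times10^{-5}<\frac{\dot f_Q}{H_0f_Q}<1.8\times10^{-12}.$$
The lower limit comes from a closed-form, asymptotically sharp inequality, and nothing is assumed about the history before BBN. Both limits extend to scalar-nonmetricity gravity, where they are tighter than the recent constraint from DESI, supernovae and the CMB. On this connection the hybrid model $f=(1+\alpha)Q+bQ_0^2/Q$, with its published parameters, must follow $\Lambda$CDM to $5\times10^{-8}$ for $z\le3$. On the third connection we construct, for a class of models, solutions running from a radiation Big Bang to de Sitter space. Their present drift of $f_Q$ is bounded above and below by the shift of the gravitational coupling at BBN.

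## I. Introduction

A theory of cosmic acceleration must also describe the first minutes of the Universe. These two demands are often checked separately, one model at a time. It is more useful to know whether the field equations themselves tie the two epochs together.

We ask this question in $f(Q)$ gravity, where a flat and torsion-free connection carries gravity through its non-metricity [1, 2]. A spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) metric admits three families of homogeneous and isotropic connections [3, 4]. The first gives the familiar coincident-gauge equations. In the other two the connection is dynamical. Their field equations and first integrals are known [4, 5], and their stability near General Relativity (GR) was examined in [5, 6]. Late-time fits include [7] and the three-connection analysis of Murtaza, De and Saridakis [8], which uses compressed cosmic microwave background (CMB) data and one family of couplings and potentials.

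BBN bounds on $f(Q)$ models were obtained in [9]. Kolhatkar, Mishra and Sahoo [10] combined BBN with late-time data for the hybrid model, and reported $\alpha\in[0.0047,0.0116]$ for the parameter they call $a$. The inverse term has since been confronted with CMB and growth data [11, 12]. These studies all use the first connection. We know of no corresponding BBN bound for the other two.

Here we derive such bounds analytically, without choosing $f$. The main result is Theorem 1, for the second connection. Theorem 2 treats the third.

Sec. II collects the field equations and Sec. III introduces the models. The BBN input is stated in Sec. IV and the bounds are proved in Sec. V. Sec. VI draws the late-time consequences, Sec. VII compares them with published constraints, and Sec. VIII concludes.

## II. $f(Q)$ gravity and Cosmology

We set $8\pi G=1$ and use the action $\int d^4x\sqrt{-g}\,(-f/2+\mathcal L_M)$ with the metric $ds^2=-dt^2+a^2d\mathbf x^2$. Our sign for $Q$ is that of [10], opposite to that of [4, 8]. A prime denotes $d/dN$ with $N=\ln a$. The subscript $0$ marks the present, $a_0=1$, and $E=H/H_0$. Define
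$$\phi=f_Q,\qquad V=\tfrac12(f-Qf_Q),\qquad dV=-\tfrac12Q\,d\phi. \tag{1}$$

Connection II has $\Gamma^i_{tj}=\gamma\delta^i_j$ and connection III has $\Gamma^t_{ij}=a^2\gamma\delta_{ij}$. In both cases $\gamma(t)\ne0$, and flatness fixes $\Gamma^t_{tt}$. With $u=a^3\gamma$, the field equations [4, 8] are
$$Q=6H^2-\frac{3\dot u}{a^3},\qquad 3\phi H^2=\rho+V+K,\qquad -2\frac{d(\phi H)}{dt}=\rho+p+\ell K, \tag{2}$$
where
$$\text{II: }\ K=-\tfrac32\gamma\dot\phi,\ \ \ell=2;\qquad\qquad \text{III: }\ K=\tfrac32\gamma\dot\phi,\ \ \ell=\tfrac23 .$$
Setting $\gamma=0$ gives the equations of connection I.

Differentiating the Friedmann constraint and using matter conservation, we find
$$\dot K+3\ell HK=\tfrac12(Q-6H^2)\dot\phi. \tag{3}$$
Conversely, for $H\ne0$, Eq. (3) and the constraint imply the last equation of (2). Inserting $K$ and $Q$ into (3) gives the first integrals
$$\text{II: }\ \dot\phi=-\frac{c}{a^3},\qquad\qquad \text{III: }\ \dot\phi=\frac{Ca}{u^2}, \tag{4}$$
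with constants $c$ and $C$.

Matter includes conserved dust, $\rho_m=\rho_{m0}a^{-3}$. We normalize the present densities by $3\phi_0H_0^2$, which defines $\Omega_m$, $\Omega_r$ and $\Omega_V$.

## III. The models

### A. Models with non-negative potential

Our general class is defined by
$$f_Q>0,\qquad f\ge Qf_Q \tag{5}$$
along the solution. The first condition gives the graviton a positive kinetic term. The second says that $V\ge0$.

### B. The Hybrid Model: $f(Q)=AQ+bQ_0^2/Q$

Here $A=1+\alpha>0$, $b>0$, $Q_0=6H_0^2$ and $Q>0$. Eq. (1) gives
$$\phi=A-\frac{bQ_0^2}{Q^2},\qquad V=Q_0\sqrt{b(A-\phi)},\qquad \frac QV=\frac1{A-\phi}. \tag{6}$$
The model satisfies (5) whenever $\phi>0$, and it always has $\phi<A$. Its present value $\phi_0$ obeys
$$4b(A-\phi_0)=\Omega_V^2\phi_0^2. \tag{7}$$

## IV. Constraints from Big Bang Nucleosynthesis

The light-element abundances probe $H$ between weak freeze-out and deuterium burning [13–15]. We take this window to be
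$$a_1=1.7\times10^{-10}\ \ (T\approx1\ \text{MeV}),\qquad a_2=4.7\times10^{-9}\ \ (T\approx0.05\ \text{MeV}).$$

In the standard history, $a^2H$ equals $M=2.1\times10^{-20}\,\mathrm s^{-1}$ after $e^\pm$ annihilation. Before annihilation it is smaller by the factor $\{10.75/[2(11/4)^{4/3}+5.25]\}^{1/2}\approx0.91$. Our observational input is therefore
$$0.91\,e^{-\eta}\le\frac{a^2H}{M}\le e^{\eta}\qquad(a_1\le a\le a_2), \tag{8}$$
where $\eta$ is the tolerated fractional departure from the standard rate.

A constant rescaling of $H$ is limited to about 3% at $2\sigma$ [16]. For free variations, Ref. [15] projects sensitivities from the percent level to 10%, depending on the epoch and the abundances used. The bound $|\alpha|<0.0116$ of [10] corresponds to $\eta\approx0.006$. We treat (8) as a hypothesis and give results for $\eta\le0.1$.

For numerical values we use $H_0=70$ km s$^{-1}$ Mpc$^{-1}$, $\Omega_m=0.3$ and $M=9.24\times10^{-3}H_0$.

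## V. BBN constraints for the $f(Q)$ models

### A. Connection I

Here $Q=6H^2$. Changing $f$ only near $Q_0$ alters the present $\dot\phi$ and leaves BBN untouched, so no bound independent of $f$ exists.

For the hybrid model, Eq. (2) becomes
$$E^2-\frac{1-\omega_0}{E^2}=\omega,\qquad \omega=\frac{\rho}{3AH_0^2},\qquad \frac{3b}{A}=1-\omega_0. \tag{9}$$
Thus $\alpha$ enters the expansion only through $\rho/A$. Neglecting radiation, (6) and (9) give
$$\frac{\dot\phi_0}{H_0\phi_0}=-\frac{6\omega_0(1-\omega_0)}{4-\omega_0^2},$$
which is $-0.32$ at $\omega_0=0.3$ for every $\alpha$.

### B. Connection II

Assume (5) for $a_1\le a\le1$, and let $H(a_1)>0$. Apart from the dust, allow any matter with $p\le\rho$. Subscripts 1 and 2 denote values at $a_1$ and $a_2$. Introduce
$$W=a^3\phi H,\qquad x=-\frac{\phi'}{\phi}=\frac cW,\qquad R=\frac{\phi_2}{\phi_0},\qquad \mu=\frac{\Omega_m}{a_2^3E_2^2}.$$
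Eliminating $K$ from (2) gives
$$\dot W=a^3\left[\tfrac12(\rho-p)+V\right]\ge\tfrac12\rho_{m0}. \tag{10}$$
Hence $W$ increases, $H$ stays positive, and $|x|$ is non-increasing. The constancy of $c=xW$ gives
$$x_0=x_2\,R\,a_2^3E_2. \tag{11}$$

**Increasing $\phi$ ($c<0$).** Since $\phi_1>0$, Eqs. (4) and (8) give
$$\phi_0\ge\phi_2>|c|\int_{a_1}^{a_2}\frac{da}{a^4H}\ge\frac{|c|}{e^\eta M}\,\frac{a_2-a_1}{a_1a_2}. \tag{12}$$
This bounds $|x_0|=|c|/(\phi_0H_0)$.

**Decreasing $\phi$ ($c>0$).** This case is harder, because a standard expansion rate does not force $\phi_2$ to be close to $\phi_0$. For radiation and $V=0$, the functions $H=M/a^2$ and $\phi=\phi_\infty+c/(Ma)$ solve (4) and (10) for every $c$. We must therefore bound $R$ from the dynamics.

Let $n<3$ be a lower bound on the mean slope of $H$ in the window,
$$n\le\frac{\ln(H_1/H_2)}{\ln(a_2/a_1)}. \tag{13}$$
Since $x$ decreases and $W_1\le W_2$,
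$$x_2\ln\frac{a_2}{a_1}\le\ln\frac{\phi_1}{\phi_2}\le\ln\frac{a_2^3H_2}{a_1^3H_1}\le(3-n)\ln\frac{a_2}{a_1}.$$
Thus $x_2\le3-n$. Define
$$P=\frac{\sqrt{n^2-9\mu}}{3-n},$$
and suppose that $P>1$. For small $\mu$, this says that $H$ falls faster than in a dust universe.

For $a\ge a_2$, use $\sigma=\ln(\phi_2/\phi)$ as the time variable, so that $\dot\sigma=c/(a^3\phi)$. Put
$$Z=\frac{3\rho_{m0}a^3\phi}{c^2},\qquad g=\frac{d\ln Z}{d\sigma}=\frac3x-1>0.$$
Since $g=3W/c-1$, Eq. (10) gives $dg/d\sigma\ge Z/2$. Therefore
$$\frac{d}{d\sigma}(g^2-Z)=g\left(2\frac{dg}{d\sigma}-Z\right)\ge0. \tag{14}$$

At $a_2$ we have $Z_2=9\mu/(Rx_2^2)$. Using $R\ge1$ and $x_2\le3-n$,
$$g_2^2-Z_2=\frac{(3-x_2)^2-9\mu/R}{x_2^2}\ge P^2.$$
By (14), $g\ge\sqrt{P^2+Z}$ at all later times. It follows that
$$\ln R=\int_{Z_2}^{Z_0}\frac{dZ}{Zg}\le\int_{Z_2}^\infty\frac{dZ}{Z\sqrt{P^2+Z}}=\frac2P\operatorname{arsinh}\frac{P}{\sqrt{Z_2}}. \tag{15}$$

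Because $Px_2\le n$, this implies
$$R^{P/2}-R^{-P/2}\le\frac{2n}{3\sqrt\mu}\,R^{1/2}.$$
Dividing by $R^{1/2}$ and using $R\ge1$, we obtain $R^{(P-1)/2}\le1+2n/(3\sqrt\mu)$. Combining this with (11) and (12) proves the main result.

> **Theorem 1.** On connection II, let $f$ satisfy (5) from $a_1$ to the present. Let $H_1>0$, and let $n<3$ obey (13) with $P>1$. Then
> $$\frac{f_Q(a_2)}{f_Q(1)}\le\bar R\equiv\left(1+\frac{2n}{3\sqrt\mu}\right)^{2/(P-1)},\qquad -\frac{\dot f_Q}{f_Q}\bigg|_0\le(3-n)\,\bar R\,a_2^3H_2. \tag{16}$$
> If $a^2H\le e^\eta M$ throughout the window, then also
> $$\frac{\dot f_Q}{f_Q}\bigg|_0<e^\eta M\,\frac{a_1a_2}{a_2-a_1}. \tag{17}$$

The theorem does not assume that the laboratory Newton constant is $G/f_Q$. Its inputs are the BBN expansion rate and the cosmological quantity $\Omega_mH_0^2$.

The proof uses only the first relation in (4) and Eq. (10). Both also hold in scalar-nonmetricity gravity [5, 8], with $\phi$ the non-minimal coupling function and $V$ the potential. The scalar kinetic term drops out of (10), because it contributes equally to $\rho$ and $p$. Theorem 1 therefore covers every positive coupling, every kinetic function and every non-negative potential in that theory.

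**Sharpness.** Take dust alone and $V=0$. Then (14) is an equality, and we may choose $g^2-Z=P_*^2$ for any $P_*>1$. Equality in the first step of (15) gives
$$\ln R=\frac2{P_*}\left(\operatorname{arsinh}\frac{P_*}{\sqrt{Z_2}}-\operatorname{arsinh}\frac{P_*}{\sqrt{Z_0}}\right).$$
Let $Z_2\to0$ and $Z_0\to\infty$ at fixed $a_2/a_1$, and take $n$ equal to the mean slope. Then
$$x_2=3-n+O(Z_2),\qquad \mu=O(Z_2^{1-1/P_*}),\qquad P=P_*+O(\mu).$$
Since $\mu\ln R\to0$, the ratio of the two sides of each inequality in (16) tends to one.

By continuous dependence, the hybrid model approaches these solutions as $b\to0$ with $A>\phi_1$. Neither the exponent nor the leading constant in (16) can therefore be improved under the stated hypotheses. We have not optimized the further gain available from keeping radiation in (10).

Some condition on $V$ is needed, since otherwise (10) simply defines $V(\phi)$ for any prescribed $H(t)$ and $c\ne0$.

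### C. Connection III

Take dust and radiation, and put $U=\rho+V$. Suppose that $V(\phi)$ is smooth on an interval $I=[\phi_-,\phi_+]\subset(0,\infty)$, and that
$$0\le Q\phi_+<2V\quad\text{on }I. \tag{18}$$
For the hybrid model, (6) shows that this is the condition $\phi_+<2A/3$. By (7), $\phi_0<2A/3$ is equivalent to $b<A\Omega_V^2/3$.

We consider solutions with a *regular Big Bang*. By this we mean that, as $a\to0$, $\phi$ tends to an interior point $\phi_*$ of $I$ and $\gamma/H\to2$.

**Existence near the Big Bang.** With $m=a^2H$ and $\nu=u/a$, the constraint reads $3\phi m^2=a^4U+3Ca/(2\nu)$. The other equations become
$$\phi=\phi_*+C\int_0^a\frac{d\tilde a}{m\nu^2},\qquad \nu=\frac1a\int_0^a\left(2m-\frac{\tilde a^4Q}{3m}\right)d\tilde a.$$
Consider continuous functions on $[0,\epsilon]$ near the constants $(\phi_*,2m_*)$, where $m_*^2=\rho_{r0}/(3\phi_*)$. The first right-hand side has Lipschitz constant $O(\epsilon)$. The second has constants $O(1)$ in $\phi$ and $O(\epsilon)$ in $\nu$. The map is thus a contraction in the norm $L\|\phi\|_\infty+\|\nu\|_\infty$, for large $L$ and small $\epsilon$. This gives a unique local solution for each $(\phi_*,C)$.

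**Monotonicity.** Work on the maximal interval on which $u>0$, $H>0$ and $\phi\in I$. Define
$$h=\frac{\gamma}{2H},\qquad k=\frac{K}{3\phi H^2}=h\frac{\phi'}\phi,\qquad \vartheta=\frac Q{6H^2},\qquad \theta=\frac{Q\phi}{2U}.$$
Then $\vartheta=\theta(1-k)\ge0$, and (18) gives $\theta<V/U$. From (2) and $\rho+p\le4U/3$,
$$h'=1-\vartheta-3h-h\frac{H'}H,\qquad -\frac{H'}H=\frac kh+k+\frac{\rho+p}{2\phi H^2}\le\frac kh+2-k.$$
Hence $h'\le(1+k)(1-h)$. The quantity $(h-1)\exp\int(1+k)\,dN$ is non-increasing and vanishes at the Big Bang, so $h\le1$.

Now consider the cosmological coupling $\mathcal G=3H^2/U=(1+K/U)/\phi$. We have
$$K=\frac{3C}{2a^2u},\qquad K'=-K\left(2+\frac{1-\vartheta}h\right),\qquad \frac{U'}U=-\frac{3\rho_m+4\rho_r}U-\frac{\theta k}h.$$
These give
$$(\ln\mathcal G)'=-k\left[2+\frac{2-\theta}h-\frac{3\rho_m+4\rho_r}U\right].$$
Since $h\le1$, the bracket is at least $(\rho_m+4V)/U-\theta>0$. Both $k$ and $\phi'$ have the sign of $C$. Therefore $\mathcal G$ is monotonic and lies between $1/\phi_*$ and $1/\phi$. In particular,
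$$\frac U{3\phi_+}\le H^2\le\frac U{3\phi_-}. \tag{19}$$

**Global existence.** By (18) and (19), $\vartheta\le\vartheta_0\equiv\max_I Q\phi_+/(2V)<1$. Hence $du/da\ge2(1-\vartheta_0)a^2H$, and the solution can end only if $\phi$ leaves $I$.

The same estimates bound $\int da/(Hu^2)$ independently of $C$. The integrand is $O(1)$ at $a=0$ and $O(a^{-6})$ at infinity. Since $d\phi/da=C/(Hu^2)$, for small $|C|$ the function $\phi$ stays in $I$ and has a limit $\phi_\infty$. Also $K=O(a^{-5})$, so $H^2\to V(\phi_\infty)/(3\phi_\infty)$.

**Relation to BBN.** The radiation-era expansion rate is $\sqrt{\phi_0/\phi_*}$ times that of GR with Newton constant $G/\phi_0$. In this subsection only, we identify $G/\phi_0$ with the laboratory value. Then $M^2=\Omega_rH_0^2$, and the BBN condition is $|\ln(\phi_0/\phi_*)|\le2\eta$.

Shrink $I$ to the interval between $\phi_*$ and $\phi_0$. Assume $V\le v^2\rho_{m0}$ on it, with $v^2=2.6$, which leaves room for $\Omega_V/\Omega_m\approx7/3$. Put
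$$\kappa_\pm=\sqrt{\frac{\phi_0}{\phi_\mp}},\qquad s=\sqrt{1+\frac a{a_{\rm eq}}},\qquad \bar H=\frac{Ms}{a^2},\qquad j=1+v^2a^3,$$
where $a_{\rm eq}=\Omega_r/\Omega_m=2.85\times10^{-4}$. Eqs. (18) and (19) give $H-Q/(6H)\ge\rho/\sqrt{3\phi_+U}$. Hence
$$\kappa_-\bar H\le H\le\kappa_+\bar H\sqrt j,\qquad \frac{2\kappa_-a^2\bar H}{\sqrt j}\le\frac{du}{da}\le2\kappa_+a^2\bar H\sqrt j. \tag{20}$$

Let $\bar u=2\int_0^a\tilde a^2\bar H\,d\tilde a=\tfrac43Ma_{\rm eq}(s^3-1)$ and $B=3a_{\rm eq}/(8M^3)$. Then $\int_0^ad\tilde a/(\bar H\bar u^2)=B[F(1)-F(s)]$, where
$$F(s)=3\int_s^\infty\frac{(r+1)^2\,dr}{(r^2+r+1)^2}=\frac{s+2}{s^2+s+1}+\frac4{\sqrt3}\arctan\frac{\sqrt3}{2s+1}.$$
Note that $F(1)=2.209$ and $F(s)<3/s$. For $C\ne0$, Eq. (20) yields
$$\kappa_+^{-3}j^{-3/2}\le\frac{\phi-\phi_*}{CB\,[F(1)-F(s)]}\le\kappa_-^{-3}j. \tag{21}$$
Thus $\phi$ makes a single step near matter–radiation equality. Up to the factors in (21), its shape is independent of $f$.

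Finally, $\dot\phi_0/(\phi_0-\phi_*)=1/(u_0^2J)$ with $J=\int_0^1da/(Hu^2)$. We bound the two factors.

- Evaluating (21) at $a=0.1$ gives $J\ge2.04\,\kappa_+^{-3}B$.
- Using $\bar H\ge H_0\sqrt{\Omega_m}\,a^{-3/2}$ for the $v^2a^3$ part of $j$ gives $J\le\kappa_-^{-3}B\,[F(1)+0.6v^2\sqrt{a_{\rm eq}}]\le2.24\,\kappa_-^{-3}B$.
- Integrating (20) gives
$$\kappa_-\frac{\operatorname{arsinh}v}v\le\frac{3u_0}{4H_0\sqrt{\Omega_m}}\le\kappa_+\sqrt{1+v^2}\,(1+a_{\rm eq})^{3/2}.$$

We now use $\tfrac{16}9\Omega_mH_0^2B=2/(3M)$, together with the facts that one of $\kappa_\pm$ equals 1 and $\kappa_+/\kappa_-\le e^\eta$.

> **Theorem 2.** On connection III, assume (18). For each interior $\phi_*$ and all sufficiently small $|C|$, the solution with a regular Big Bang exists for all $a>0$ and tends to de Sitter space. For any $C$, the coupling $\mathcal G$ is monotonic as long as $\phi\in I$. Suppose further that $C\ne0$, that $\phi\in I$ and $V\le2.6\rho_{m0}$ up to the present, and that $|\ln(\phi_0/\phi_*)|\le2\eta$. Then, for the parameters of Sec. IV,
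> $$0.18\,e^{-3\eta}\le\frac{\dot\phi_0}{M(\phi_0-\phi_*)}\le1.22\,e^{3\eta}. \tag{22}$$

## VI. Late-time evolution

### A. The equation of state on connection II

Define the effective dark energy by $3\phi_0H^2=\rho+\rho_{DE}$, and let $w_0$ be its present equation of state. With $\Omega_0=\rho_0/(3\phi_0H_0^2)$, Eq. (2) gives
$$(1+w_0)(1-\Omega_0)=\frac{2K_0}{3\phi_0H_0^2}-\frac23x_0.$$

Suppose that $|Q|\le6\beta H^2$ and $E\le(1+z)^2$ since BBN. The latter says only that $H$ has not exceeded that of a pure radiation universe with the same $H_0$. Eq. (3) gives $|(a^6K)'|\le3(1+\beta)|c|a^3H$, and the constraint gives $K_2\le3\phi_2H_2^2$. Integrating, we find under the hypotheses of Theorem 1 that
$$(1+w_0)(1-\Omega_0)\le\left(\tfrac83+2\beta\right)|x_0|+2\bar R\,a_2^6E_2^2. \tag{23}$$
The last term is below $3\times10^{-14}$ for $\eta\le0.1$.

### B. The Hybrid Model

On connection I, Eq. (9) gives the deceleration parameter
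$$q=-1+\frac{(1+z)\,d\omega/dz}{2\sqrt{\omega^2+4(1-\omega_0)}}.$$
The factor 2 in the denominator is missing in [10]. Restoring it moves the transition from $z=0.255$ to $z=0.71$ at $\omega_0=0.3$. Even so, $H(z=1)$ is 7% below its $\Lambda$CDM value.

On connection II the outcome is very different. Put $y=\phi/\phi_0$. Assume (5), (8) with $\eta\le0.1$, and dust plus radiation after $a_2$. Suppose also that, for some constant $\lambda$,
$$R\le2,\qquad |V/V_0-1|\le\lambda|y-1|. \tag{24}$$
Multiplying (10) by $2W$ and integrating gives
$$y^2a^6E^2=R^2a_2^6E_2^2+\int_{a_2}^ay\left(3\Omega_m\tilde a^2+2\Omega_r\tilde a+6\Omega_V\frac V{V_0}\tilde a^5\right)d\tilde a. \tag{25}$$

If $c\ge0$, then $1\le y\le2$. If $c<0$, then (8) and (12) give $|x_2|<0.0504$, so $0.38\le y\le1$ because $|x|$ decreases. In either case the boundary and dust terms of (25) imply $E\ge0.27a^{-3/2}$.

Eqs. (11) and (12) give $|x_0|\le1.05\times10^{-10}$. Integrating $dy/da=-x_0/(a^4E)$, we obtain
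$$|y-1|\le\delta(a)\equiv2.6\times10^{-10}\,a^{-3/2}.$$

Now replace $y$ and $V/V_0$ by 1 in (25). The relative errors of the dust, radiation and potential integrals are at most $2\delta$, $4\delta$ and $\tfrac43(1+2\lambda)\delta$. For $a\ge1/4$ we have $\delta\le2.1\times10^{-9}$, and the terms evaluated at $a_2$ contribute less than $10^{-16}$. Including the factor $y^2$ on the left,
$$\left|\frac{E^2}{\Omega_ma^{-3}+\Omega_ra^{-4}+\Omega_V}-1\right|\le(2+\lambda)\times10^{-8}\qquad(0\le z\le3). \tag{26}$$

For the hybrid model, (6) gives the second condition in (24) with $\lambda=\phi_0/(A-\phi_0)$. Also $R<1+1/\lambda$, because $\phi<A$. The parameters of [10] have $b/A\approx0.234$. With $\Omega_V\approx0.7$, Eq. (7) then gives $\lambda\approx2.6$. Both conditions in (24) hold, and the right-hand side of (26) is below $5\times10^{-8}$.

## VII. Comparison with data

Under (8) we may take
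$$n=2-\frac{2\eta-\ln0.91}{\ln(a_2/a_1)},\qquad 1.651\times10^{-5}e^{-2\eta}\le\mu<2.5\times10^{-5}.$$
In (16) we use the largest $H_2$ in the prefactor and the base, and the largest $\mu$ in the exponent. Table I lists the resulting limits, rounded outward.

**Table I.** BBN limits on connection II, valid for every $f$ satisfying (5).

| $\eta$ | $n$ | $\bar R$ | Lower limit on $\dot f_Q/(H_0f_Q)$ | Upper limit |
|---|---|---|---|---|
| 0.01 | 1.9656 | $3.9\times10^5$ | $-1.8\times10^{-5}$ | $1.7\times10^{-12}$ |
| 0.03 | 1.9535 | $6.6\times10^5$ | $-3.1\times10^{-5}$ | $1.7\times10^{-12}$ |
| 0.05 | 1.9415 | $1.2\times10^6$ | $-5.6\times10^{-5}$ | $1.8\times10^{-12}$ |
| 0.10 | 1.9113 | $5.4\times10^6$ | $-2.8\times10^{-4}$ | $1.9\times10^{-12}$ |

The comparisons below use $\eta=0.05$.

**Cosmological fits.** In the variables of [8], the drift of the coupling in units of $H_0$ is $\sqrt6\,x_0\zeta_0$. Their connection II fit to Pantheon+, CMB and DESI DR2 data gives $x_0=(-1.0\pm6.8)\times10^{-4}$ and $\zeta_0\approx0.26$. This corresponds to a drift of about $(-0.6\pm4.3)\times10^{-4}$ at 68% credibility, for one family of models. Theorem 1 contains that family. It is about nine times tighter on the negative side and eight orders of magnitude tighter on the positive side.

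**Dark energy.** For $\beta=1$, Eq. (23) gives $w_0\le-1+4\times10^{-4}$. A value $w_0\approx-0.8$, as in the DESI DR2 fits with supernovae [17], requires $|Q|>1200\times6H^2$ at some time after BBN.

**Variation of $G$.** If the local Newton constant is $G/f_Q$, Table I gives
$$-1.3\times10^{-22}\ \mathrm{yr}^{-1}<\dot G/G<4.1\times10^{-15}\ \mathrm{yr}^{-1}.$$
This is narrower than the lunar laser ranging result $(-5.0\pm9.6)\times10^{-15}\ \mathrm{yr}^{-1}$ [18].

For the connection III solutions of Theorem 2, Eq. (22) gives $|\dot\phi_0|/\phi_0\le1.4\times10^{-3}H_0$. It also gives a lower limit, so a shift of the coupling at BBN would have to be accompanied by a present drift of definite sign and size.

## VIII. Conclusion

We have extended the early and late-time test of [10] from one model on one connection to classes of models on both dynamical connections. On connection II, BBN alone nearly freezes $f_Q$ today for every model with $f_Q>0$ and $f\ge Qf_Q$. The hybrid model with its published parameters then has the $\Lambda$CDM expansion history to within $5\times10^{-8}$ for $z\le3$. On connection III, the regular solutions satisfying (18) have a monotonic step in the coupling, whose height fixes the present drift to within an order of magnitude.

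These results concern the homogeneous background. They do not remove the strong coupling and ghost problems of $f(Q)$ perturbations [19]. The band (8) is an input, and we have not computed abundances or fitted data. Theorem 2 makes no claim about solutions that violate (18) or lack a regular Big Bang.
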